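\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{\Large Non-perturbative topological strings: \\ summing the M2 formula and deriving its D4 corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattab and Palti proposed that the non-perturbative topological string free energy is a sum, over curve classes, of contour integrals obtained by integrating out M2 branes. This formula and its extensions have been matched to Borel summation one class at a time. We control the infinite sum. We prove a growth bound on the Gopakumar-Vafa invariants of local $\mathbb{P}^2$ and of the fibre classes of compact K3 fibrations. Given this bound, the sum converges at real coupling $\lambda$ and agrees with the Borel-Laplace integral of the genus expansion up to exponentials in $v^2/\lambda$, where $v$ is the Kahler modulus. The curves need not be rigid or smooth. For local $\mathbb{P}^2$ we then show that the M2 poles miss a further sector, and we determine it. The Borel transform is singular at the central charges of single D4 branes with D2 and D0 charge. The Stokes constants are the Donaldson-Thomas invariants of these states. This proves the rank one case, near large volume, of a conjecture from resurgence.
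\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The A-model on a Calabi-Yau threefold $Y$ has a perturbative free energy $F^p=\sum_g F_g\lambda^{2g-2}$, which is a formal series in the coupling $\lambda$. We work in the holomorphic limit and leave out constant maps and polynomial terms. Gopakumar and Vafa \cite{GV} expressed $F^p$ through the degeneracies $\alpha_r^\beta$ of M2 branes of class $\beta$ and genus $r$,
\be
\label{GV}
F^p=\sum_{\beta,\,k\ge1}\frac{e^{-k\beta\cdot t}}{k}\left[\frac{\alpha_0^\beta}{(2\sin(k\lambda/2))^2}+P_\beta(k\lambda)\right],\qquad
P_\beta(\lambda)=\sum_{r\ge1}\alpha_r^\beta\,\big(2\sin(\lambda/2)\big)^{2r-2}\;.
\ee
Here $t=v\omega+ib$ is the complexified Kahler class. We write $d=\beta\cdot\omega$ for the degree, and $H$ for the part of $F^p$ that comes from the $P_\beta$.

Hattab and Palti \cite{HP} re-examined the Schwinger integral behind (\ref{GV}). For $\lambda>0$ and rigid smooth curves they proposed that the full free energy is
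\be
\label{HP}
F=\sum_\beta F_\beta\;,\qquad
F_\beta=\sum_{r\ge0}\alpha_r^\beta\oint_{\mathcal C}\frac{du}{u}\,\frac{1}{1-e^{-2\pi iu}}\,\frac{e^{-(\beta\cdot t-2\pi i\lfloor\beta\cdot b/2\pi\rfloor)u}}{(2\sin(u\lambda/2))^{2-2r}}\;,
\ee
where $\mathcal C$ encircles the positive real axis without the origin. For the resolved conifold this is the Borel sum of $F^p$ \cite{PS,ASTT}. Alim obtained the corresponding expression for general $Y$, treating the $\beta\cdot t$ as independent formal variables \cite{Alim}. Refined versions appear in \cite{Chuang,Xu}.

These comparisons are made at fixed $\beta$. When there are infinitely many classes, the sum over $\beta$ need not converge, and need not commute with the Borel transform \cite{ASV}. Resurgence in fact predicts Borel singularities at the central charges of all BPS states, including D4 branes, with Donaldson-Thomas invariants as Stokes constants \cite{CESV,GM,GKKM,AMP}. There is much numerical and structural evidence for this \cite{DK,DGG}, but deriving the singularities and their Stokes constants from the genus expansion is an open problem \cite{Frame}. In this work we perform the sum over $\beta$. We find how accurate (\ref{HP}) is, and what it leaves out.

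For a series $f=\sum f_n\lambda^n$ we use the Borel transform $\widehat f(\xi)=\sum_{n\ge0}f_n\xi^n/n!$, with polar terms omitted. We consider the growth bound
\be
\label{bound}
|\alpha_0^\beta|\le Ce^{\gamma d}\;,\qquad |P_\beta(\lambda)|\le C\exp\left(\gamma d+\tfrac12d^2|\im\lambda|\right)\quad\text{for all }\lambda\in\mathbb C\;,
\ee
with constants $C,\gamma>0$. The factor $\frac12$ only fixes the scale of $\omega$. The \emph{weak} form of the bound has $|\lambda|$ in place of $|\im\lambda|$. Set $\sigma=1$ if (\ref{bound}) holds, and $\sigma=2$ if only the weak form holds.

\medskip\noindent
{\bf Result 1.} \emph{Let $v>\gamma$ and $0<\rho<(v-\gamma)^2/\sigma$. Assume $\beta\cdot b\notin2\pi\mathbb Z$ for the finitely many classes with $vd<\rho$ and $\alpha_0^\beta\neq0$. Then $\widehat H$ is holomorphic for $|\xi|<(v-\gamma)^2/2$ and near $[0,\rho]$. As $\lambda\to0^+$,}
\be
\label{res1}
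\sum_{\beta:\;d\le D}F_\beta=\frac{F_0}{\lambda^2}+\frac1\lambda\int_0^\rho d\xi\,e^{-\xi/\lambda}\,\widehat{F^p}(\xi)+O\big(\lambda^{-1}e^{-\rho/\lambda}\big)\;,\qquad D=\frac{2}{\lambda}\sqrt{\frac\rho\sigma}\;.
\ee
\emph{If $\sigma=1$, the complete sum (\ref{HP}) converges absolutely for $0<\lambda<2\pi v/\gamma$ and also obeys (\ref{res1}). The bound (\ref{bound}) holds for local $\mathbb P^2$ and for the fibre classes of compact K3 fibrations with at worst nodal fibres.}
\medskip

The non-perturbative terms of (\ref{HP}) are of order $e^{-2\pi kvd/\lambda}$, while $\rho$ can be of order $v^2$. So each of these terms is resolved by (\ref{res1}) once $v$ is large enough.

The scale $v^2$ is that of a D4 brane. To describe what happens there we take local $\mathbb P^2$, with $\omega$ the hyperplane class, and define
\be
\hbar=-i\lambda\;,\qquad \zeta=-i\xi\;,\qquad q=e^{-\hbar}\;,\qquad T=t+i\pi\;,\qquad T_m=T+2\pi im\;,\qquad
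E=\prod_{l\ge1}\frac1{(1-q^l)^3}=\sum_{n\ge0}\chi_nq^n\;.
\ee
The $\chi_n=1,3,9,22,\dots$ are the Euler numbers of $\mathrm{Hilb}^n(\mathbb P^2)$. They are the Donaldson-Thomas invariants of one D4 brane with flux $m$ bound to $n$ D0 branes. The central charge of this state is proportional to the period
\be
\label{A}
A_{m,n}=\tfrac12T_m^2+4\pi^2\left(n-\tfrac18\right)+3F_0'(T)\;,
\ee
where a prime denotes $\partial_T$. Define also the formal series
\begin{align}
\mathcal F_{m,n}(T)&=F^p+\frac1{\lambda^2}\left[\frac{T_m^3}{18}+\frac{4\pi^2}{3}\left(n-\tfrac18\right)T_m\right]+\frac{T_m}{12}\;,\label{calF}\\
\Phi_{m,n}&=\frac1{2\pi}\Big(1-3\hbar\,\mathcal F_{m,n}'(T+3\hbar)\Big)\,e^{\mathcal F_{m,n}(T+3\hbar)-\mathcal F_{m,n}(T)}
=e^{-A_{m,n}/\hbar}\left(\frac{c_{m,n}}{\hbar}+\varphi_{m,n}(\hbar)\right).\label{Phi}
\end{align}
Here $\varphi_{m,n}$ is a power series and $2\pi c_{m,n}=A_{m,n}e^{-3A_{m,n}'/2}$. Borel transforms of series in $\hbar$ are written in the variable $\zeta$.

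\medskip\noindent
{\bf Result 2.} \emph{For local $\mathbb P^2$ there is a $v_0$ such that the following holds for $v>v_0$ and every $b$. Let $R=\frac{11}{20}v^2$. The $\widehat\varphi_{m,n}$ are holomorphic near $[0,v^2/9]$, and}
\be
\label{res2}
\widehat H(\zeta)=\sum_{|A_{m,n}|<R}\;\sum_\pm\frac{\chi_n}{2\pi}\left[\frac{c_{m,n}}{A_{m,n}\pm\zeta}+\int_0^{v^2/9}\frac{\widehat\varphi_{m,n}(s)\,ds}{A_{m,n}+s\pm\zeta}\right]+\big(\text{holomorphic in }|\zeta|<R\big)\;.
\ee

Thus $\widehat H$ has a pole and a logarithmic branch point at each $\pm A_{m,n}$ in the disc, with one-instanton amplitude $\Phi_{m,n}$ and Stokes constant $\chi_n$. Since $A_{m,n}\simeq v^2/2$, any given $(m,n)$ is covered at large enough $v$.

For a compact threefold with all curve classes included, we have not proved either form of (\ref{bound}), and Result 1 is then conditional. Black hole entropy suggests that only the weak form can hold there. We also make no claim about Borel summability along a whole ray, or about states with more than one D4 brane.

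\section{Summing over curve classes}
\label{sec:sum}

We begin with an estimate on truncated Laplace integrals. Let $f_i(\lambda)=\lambda^{-1}\int_0^\infty e^{-\xi/\lambda}\widehat f_i\,d\xi$ be functions labelled by degrees $d_i$. Suppose that $|\widehat f_i(\xi)|\le M_ie^{d_i\sqrt{\sigma\xi}}$ for $\xi\ge0$, and that $\sum_iM_ie^{d_i\sqrt{\sigma\rho}}<\infty$. Put $s=\re(1/\lambda)\ge1$ and $D=2s\sqrt{\rho/\sigma}$. Then
\be
\label{trunc}
\sum_{d_i\le D}f_i=\frac1\lambda\int_0^\rho d\xi\,e^{-\xi/\lambda}\sum_i\widehat f_i+O\big(\lambda^{-1}e^{-\rho s}\big)\;.
\ee
Indeed, the error consists of the integrals over $\xi>\rho$ for $d_i\le D$, and over $\xi<\rho$ for $d_i>D$. In both cases
\[
-s\xi+d_i\sqrt{\sigma\xi}\le-s\rho+d_i\sqrt{\sigma\rho}-s\big(\sqrt\xi-\sqrt\rho\big)^2\;,
\]
and integrating and summing gives (\ref{trunc}).

The $r\ge1$ part of (\ref{HP}) has poles only at integer $u$. It is the sum of the entire functions $f_{\beta,k}=e^{-k\beta\cdot t}P_\beta(k\lambda)/k$, to which we assign degree $kd$. We evaluate
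\[
\widehat f_{\beta,k}(\xi)=\oint\frac{d\lambda}{2\pi i\lambda}\,e^{\xi/\lambda}f_{\beta,k}(\lambda)
\]
on the circle $|\lambda|=\sqrt{2|\xi|}/kd$. The weak bound gives $|\widehat f_{\beta,k}|\le Ce^{-kd(v-\gamma-\sqrt{2|\xi|})}$. For $\xi>0$ the bound (\ref{bound}) improves $\sqrt{2\xi}$ to $\sqrt\xi$, because $|\sin\theta|+\cos\theta\le\sqrt2$. The improved exponent varies continuously with $\arg\xi$. The number of classes grows polynomially with the degree, so $\widehat H=\sum\widehat f_{\beta,k}$ is holomorphic where claimed, and (\ref{trunc}) applies.

We must also bound the terms with $kd>D$. If $\sigma=1$, each is at most $Ce^{-kd(v-\gamma)}$ for real $\lambda$. If $\sigma=2$ and $d\le D$, each is at most $Ce^{-kd(v-\gamma-\sqrt{\rho/2})}$. In both cases they sum to $O(e^{-\rho/\lambda})$.

The $r=0$ part of $F_\beta$ is $\alpha_0^\beta F^{rc}(\tau)$, where $\tau=\beta\cdot t$ and $F^{rc}$ is the conifold integral. We open $\mathcal C$ to a vertical line $\re u=u_0<\min(1,2\pi/\lambda)$. The imaginary part of $\tau-2\pi i\lfloor\beta\cdot b/2\pi\rfloor$ lies in $[0,2\pi)$, so the integral is $O(e^{-u_0vd})$ uniformly in $\beta$. For $\lambda<2\pi v/\gamma$ we can take $u_0v>\gamma$, which proves convergence. The classes with $d>D$ contribute $O(e^{-\rho/\lambda})$ in total.

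To compare with the Borel transform, write $(2\sin(z/2))^{-2}=z^{-2}+g(z)$. The partial fraction expansion gives
\be
\label{ghat}
\widehat g(\xi)=\sum_{l\neq0}\frac{1+\xi/2\pi l}{(2\pi l)^2}\,e^{\xi/2\pi l}\;,\qquad |\widehat g(\xi)|\le Ce^{|\xi|/4}\;.
\ee
Summing $e^{-k\tau}\widehat g(k\xi)/k$ over $k$ and $\beta$, we find
\be
\label{M2borel}
\widehat{F^p}=\widehat H+\sum_\beta\alpha_0^\beta\sum_{l\ne0}\frac{1}{(2\pi l)^2}\,\partial_\xi\Big[\xi\,\mathrm{Li}_1\big(e^{\xi/2\pi l-\beta\cdot t}\big)\Big]\;.
\ee
On any disc this double sum converges uniformly after finitely many terms are removed. Its singularities are the D2-D0 points $\xi=2\pi l(\beta\cdot t+2\pi in)$.

For the finitely many classes with $vd<\rho$, we use that $F^{rc}$ is the Borel sum of its expansion along the positive axis \cite{ASTT,HP}. Cutting that integral at $\rho$ costs $O(\lambda^{-1}e^{-\rho/\lambda})$.

For $vd\ge\rho$ we move the line to a half-integer $u_1\in(\pi/\lambda-1,\pi/\lambda]$. This picks up the terms $k<u_1$ of (\ref{GV}) and leaves a remainder $O(e^{-u_1vd})$. For $k<u_1$, the Laplace integral for $g(k\lambda)$ converges, and by (\ref{ghat}) its tail beyond $\rho$ is $O(e^{-\rho/\lambda+k\rho/4})$. The terms $k>u_1$ contribute $O(\lambda^{-1}e^{-3u_1vd/4})$ to the right side of (\ref{res1}). The total error for such a class is therefore $O(|\alpha_0^\beta|\lambda^{-1}e^{-\rho/\lambda-vd})$, which is summable. This proves (\ref{res1}).

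Rigidity was not used. The $e^{-2\pi\beta\cdot t/\lambda}$ terms selected by Borel summation thus depend only on $\alpha_0^\beta$, also when the curves move in families.

\section{The growth bound}
\label{sec:bound}

For a Laurent polynomial in $q^{1/2}$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. To prove (\ref{bound}), it is enough to bound $|\alpha_0^\beta|$ and $\|P_\beta\|$ exponentially in $d$, and to show that the powers of $q$ in $P_\beta$ are at most $d^2/2$ in modulus.

For local $\mathbb P^2$, let $\Omega_d(q)$ be the symmetrised Poincar\'e polynomial of the moduli space of stable one-dimensional sheaves on $\mathbb P^2$ of degree $d$ and Euler characteristic one. Its coefficients are non-negative. We use the sheaf/Gromov-Witten correspondence \cite{Bousseau,MS} and the local/relative correspondence \cite{BFGW}, in the form of Proposition 2.1 and Theorem 3.1 of \cite{GW}. With $Q=e^{-t}$, these sum to
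\begin{align}
F^p&=\sum_{d}\frac{3d\,V_d\,Q^d}{2\sin(3d\lambda/2)}+\log\sum_\mu\prod_{\Box\in\mu}\Lambda\big(q^{3c(\Box)}Q\big)\;,\label{locrel}\\
V_d&=\sum_{k|d}\frac{(-1)^{1+d/k}\,\Omega_{d/k}(q^k)}{2k^2\sin(k\lambda/2)}\;,\qquad
\Lambda(Q)=-Q^3\exp\Big(-\sum_d6d\sin(3d\lambda/2)\,V_d\,Q^d\Big)\;.\nonumber
\end{align}
Here $\mu$ runs over partitions and $c(\Box)$ is the content of a box.

The $\lambda^{-2}$ term of (\ref{locrel}) gives $\|\Omega_d\|=\Omega_d(1)=|\alpha_0^d|$. This grows at most exponentially, since $F_0$ converges by the mirror theorem. Hence $\sin(3d\lambda/2)V_d$ is a Laurent polynomial of norm at most $e^{Cd}$. Exponential bounds on coefficients are preserved by products, by $\exp$ and $\log$, and by the sum over $\mu$. So the coefficient of $Q^d$ in $H$ has norm at most $e^{Cd}$ after multiplication by $(1-q^{3d})^2$.

That coefficient is itself a Laurent polynomial \cite{Konishi}, symmetric under $q\to1/q$. Its degree is at most $d^2/2$ by (\ref{gain}) below, which does not rely on this section. Dividing by $(1-q^{3d})^2$ therefore costs only a power of $d$. M\"obius inversion removes the multi-covers and gives (\ref{bound}).

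For a K3 fibration with at worst nodal fibres, normalise $\omega$ to have square one on the fibre. By \cite{MP,PT}, for a fibre class $\beta$ the sum $\sum_r\alpha_r^\beta(2\sin(\lambda/2))^{2r}$ is a linear combination of the polynomials $\mathcal K_h(q)$ defined by
\[
\sum_h\mathcal K_h\,z^h=\prod_{l\ge1}(1-z^l)^{-20}(1-qz^l)^{-2}(1-q^{-1}z^l)^{-2}\;.
\]
The coefficients of the combination are Noether-Lefschetz numbers. They vanish unless $2h-2\le\beta^2$, and $\beta^2\le d^2$ by the Hodge index theorem. They are Fourier coefficients of a holomorphic modular form, so they grow polynomially in $d$. Now $\mathcal K_h$ has degree $h$ and norm $\mathcal K_h(1)\le e^{4\pi\sqrt h}$. Subtracting the value at $q=1$ and dividing by $2-q-q^{-1}$ gives (\ref{bound}). This completes the proof of Result 1.

\section{Large degrees}
\label{sec:large}

From now on $Y$ is local $\mathbb P^2$. Put $x=e^{-T}$ and $Z(x)=e^{F^p}=\sum_dZ_dx^d$, and write $H=\sum_dH_dx^d$. All coefficients are expanded around $q=0$. Define $Y_j(k)$ by
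\be
\label{Y}
\sum_jY_j(k)\,x^j=\frac{1}{Z(x)}\left[\left(\tfrac12(k+1)(k+2)+3x\partial_x\right)E-q\partial_qE\right]Z(q^3x)\;.
\ee
We will show that for all large $d$
\be
\label{large}
H_d=W_d+O\big(q^{-4d^2/9}\big)\;,\qquad W_d=\sum_{\substack{j+k=d\\0\le j\le d/8}}q^{-k(k-3)/2}\,Y_j(k)\;.
\ee
Since $H_d$ starts at $q^{-d(d-3)/2}$, this fixes a number of coefficients that is quadratic in $d$. The first terms, in a range linear in $d$, are known \cite{KKV,GW,WY}, and the appendix of \cite{GW} has related conjectures for Betti numbers. The formula has the shape of the D6-D4 wall-crossing relation proved for certain compact threefolds in \cite{AFKPS}, which suggested it. See \cite{AKP} for a study of large-degree growth on compact threefolds. Our derivation is a direct one from the topological vertex.

The vertex formula \cite{AKMV,LLLZ} reads
\[
Z=\sum_{\mu_1,\mu_2,\mu_3}\prod_{i\in\mathbb Z_3}x^{|\mu_i|}\,q^{-\kappa(\mu_i)/2}\,s_{\mu_i}(q^{\delta})\,s_{\mu_{i+1}}(q^{\delta-\mu_i})\;,
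\]
with $\delta_l=l-\frac12$ and $\kappa(\mu)=\sum_l\mu_l(\mu_l-2l+1)$. We restrict the Schur functions to $N$ variables and send $N\to\infty$ at the end, at fixed $d$. Encode $\mu_i$ by the set $\sH_i=\{\mu_{i,l}-l+\frac12\}_{l\le N}$ of half-integers that are at least $\frac12-N$. The Weyl character formula turns the summand into $x^dw(\sH)/w_0$, where
\be
w(\sH)=\prod_{i\in\mathbb Z_3}q^{-\frac12\sum_{h\in\sH_i}h^2}\det\big(q^{-hh'}\big)_{h\in\sH_i,\,h'\in\sH_{i+1}}
\ee
and $w_0$ is the value for empty partitions. The ordering within each set is immaterial, since each set enters two determinants.

Expanding the determinants gives one term for each triple of matchings between the sets. Call the order of a term in $q$, plus $d^2/2$, its \emph{gain}. Let $d_l=\sum_i\mu_{i,l}$ and $p=d-d_1$. The order-preserving matchings give the lowest order, which is $-\frac12\sum_ld_l(d_l-6l+3)$. Therefore
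\be
\label{gain}
\text{gain}\;\ge\;\tfrac12\Big(d^2-\sum_ld_l^2\Big)\;\ge\;\max\big(p(d-p),\,pd/2\big)\;.
\ee
Every entry other than the three maxima is below $p$. Suppose the maximum $h$ of one set is matched to an entry that falls short of the maximum of another set by $\Delta$. Exchanging partners shows that this determinant adds at least $(h-p)\Delta$ to the gain.

We call a term \emph{negligible} if its gain is at least $d^2/16-O(d)$, uniformly in $N$. Such terms are $O(q^{-4d^2/9})$ for large $d$. By (\ref{gain}) we may assume $p\le d/8$.

Fix a half-integer $B$ within $1$ of $d/4$, and call an entry \emph{large} if it exceeds $B$. Only maxima can be large, and at least one of them is. If two large entries are not matched to each other, the gain is at least $p(d-p)+(B-p)^2\ge d^2/16-O(d)$. From each remaining term we extract a triple $a_i\in\sH_i$ as follows.

\begin{itemize}
\item \emph{One large entry}, say $a_2$. We take $a_1$ and $a_3$ to be its partners, and assign the term to corner 2.
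\item \emph{Two large entries}, say $a_1$ and $a_2$. Let their partners in $\sH_3$ be $y_3$ and $a_3$ respectively. At fixed $a_1+a_2$ the term is proportional to $q^{a_1(a_3-y_3)}$, so it is constant if $y_3=a_3$. Otherwise we do the geometric sum over $a_1$. One end gives the term with $a_1=B+1$, divided by $1-q^{a_3-y_3}$. We assign it to corner 2, with triple $(a_1,a_2,a_3)$. The other end has $a_2=B+1$ and is assigned in the same way to corner 1, with triple $(a_1,a_2,y_3)$. The denominators do not lower the order.
\item \emph{Three large entries}. These form the triple.
\end{itemize}

Let $\sH'$ be what is left after removing the triple, and put $K=a_1+a_2+a_3$, $k=K+\frac32$ and $j=d-k$. Then $j-p$ is the total shortfall of the $a_i$ from the three maxima. It vanishes in the third case. In the first two cases we may take all entries of $\sH_1$ and $\sH_3$ to be at most $B+1$, so that $a_2\ge d/2-p-O(1)$. The gain is then at least
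\[
p(d-p)+(j-p)\big(d/2-2p-O(1)\big)\;,
\]
which is negligible for $j>d/8$. We keep exactly the terms with $j\le d/8$. For these, no entry of $\sH'$ is large.

Now fix $\sH'$, and match $a_2$ to $a_1$ and $a_3$. Summing over the other matchings with the Schur complement formula gives $q^{-K^2/2}\,w(\sH')\,\Gamma$, where
\be
\label{Gamma}
\Gamma=1-\sum_{y_1\in\sH_1',\,y_3\in\sH_3'}G(y_1,y_3)\,q^{(a_1-y_1)(a_3-y_3)}\;,\qquad G(y_1,y_3)=S_{y_1y_3}\,(S^{-1})_{y_3y_1}\;,\qquad S=(q^{-y_1y_3})\;.
\ee
Each row and column of $G$ sums to one. If $a_3\in\sH_3'$, then $\Gamma$ vanishes identically in $a_1$, and likewise with $1\leftrightarrow3$. So we may let the $a_i$ run over all half-integers from $\frac12-N$ upwards. There are three kinds of contribution to the coefficient of $q^{-K^2/2}w(\sH')$.

First, the term $1$ in (\ref{Gamma}), taken over all three cases, counts every solution of $a_1+a_2+a_3=K$ once. This gives $\frac12[(K+3N)^2-\frac14]$.

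Second, when $a_1$ and $a_2$ are large, the terms of (\ref{Gamma}) with $y_3=a_3$ give $-\sum_{y_3}(K-y_3-2B-1)$. There is one such sum for each pair of large entries.

Third, there are the corners. At corner 2, put $u_i=a_i-y_i$. It runs from $-L_i^-=\frac12-N-y_i$ to $L_i^+=B-y_i$. The coefficient of $-G(y_1,y_3)$ is
\be
\label{corner}
\sum_{u_1,u_3}q^{u_1u_3}+\sum_{u_3\ne0}\frac{q^{(L_1^++1)u_3}}{1-q^{u_3}}+\sum_{u_1\ne0}\frac{q^{(L_3^++1)u_1}}{1-q^{u_1}}
=L_1^++L_3^++1+U(L_1^-,L_3^-)-U(L_1^+,L_3^+)\;,
\ee
where $U(L,L')=\sum_{u>L,\,u'>L'}q^{uu'}$. To check this, split the left side by the signs of $u_1$ and $u_3$:
\[
\begin{array}{ll}
(+,+): & U(0,0)-U(L_1^+,L_3^+)\;,\\
(+,-): & -L_3^--U(0,0)+U(0,L_3^-)\;,\\
(-,+): & -L_1^--U(0,0)+U(L_1^-,0)\;,\\
(-,-): & U(0,0)-U(0,L_3^-)-U(L_1^-,0)+U(L_1^-,L_3^-)\;.
\end{array}
\]
The two axes add $L_1^-+L_1^++L_3^-+L_3^++1$.

We need two properties of $G$, which is unchanged by rescaling the rows and columns of $S$. Order the entries, and rescale so that $S_{ll}=1$ and $S_{l,l+1}=S_{l+1,l}$. Consecutive entries differ by at least one, so $S_{ll'}$ has order at least $(l-l')^2/2$. In the bottom block, where the partitions have no boxes, $S_{ll'}=q^{(l-l')^2/2}$ exactly. The Neumann series for $S^{-1}$ then shows that $G$ has non-negative order. It also shows that, at fixed $L_1^-$ and $L_3^-$, $G$ has a limit as $N\to\infty$ that is independent of the partitions. This is because paths that leave the bottom block have order at least $N/2-O(d)$.

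It follows that the last term of (\ref{corner}) has gain at least $j(d-j)+(B-j)^2$, and is negligible. It also follows that the terms $G\,U(L_1^-,L_3^-)$, summed over the three corners, tend to a universal power series $c(q)$.

The entries of $\sH'$ sum to $j-\frac32(N^2-1)$. Adding the three contributions, $B$ and $N$ cancel:
\be
\tfrac12\left[(K+3N)^2-\tfrac14\right]-3(N-1)K+3j-\tfrac92(N^2-1)-c=\tfrac12(k+1)(k+2)+3j-c\;.
\ee
Adding one to every entry of $\sH'$ gives an ordinary configuration of degree $j$ with $N-1$ variables. Using the Vandermonde formula for $w_0$, we get $\sum_{\sH'}w(\sH')/w_0\to q^{9/8}Eq^{3j}Z_j$. Up to negligible terms, therefore,
\be
\label{Zlarge}
Z_d=\sum_{j\le d/8}q^{-k(k-3)/2}\left[\tfrac12(k+1)(k+2)+3j-c\right]E\,q^{3j}Z_j\;,\qquad k=d-j\;.
\ee

To find $c$, we use that $Z$ counts stable pairs. For fixed $n$ and large $d$, the pairs with Euler characteristic $n-d(d-3)/2$ form a $\mathbb P^{d(d+3)/2-n}$ bundle over $\mathrm{Hilb}^n(\mathbb P^2)$ \cite{KKV,CKK}. The corresponding coefficient of $Z_d$ is $[\frac12(d+1)(d+2)-n]\chi_n$. Only $j=0$ contributes to it in (\ref{Zlarge}), so $cE=q\partial_qE$.

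Finally we take the logarithm. A product $Z_{i_1}\cdots Z_{i_s}$ of total degree $d$ has order at least $-\frac12\sum i_l^2$. It is negligible unless one factor has degree at least $7d/8$. The surviving products sum to $\sum_{i\le d/8}Z_{d-i}\,(1/Z)_i$. We insert (\ref{Zlarge}), whose error remains negligible, and drop the negligible terms with $i+j>d/8$. This gives $W_d$. The $r=0$ part of $F^p$ contains only positive powers of $q$, so (\ref{large}) follows.

As an illustration, the known invariants of degree up to four give
\[
Z_4=15q^{-2}+42q^{-1}+117+264q+561q^2+1080q^3+2028q^4+\dots\;.
\]
The $j=0$ summand of (\ref{Zlarge}) reproduces this except for $39q^4$, which is the leading term of the $j=1$ summand.

\section{Jumps beyond the M2 poles}
\label{sec:jumps}

We now prove Result 2. We build a piecewise holomorphic function of $\hbar$ with asymptotic series $H$, and read off the Borel singularities from its jumps by the Cauchy-Heine method. In this section $C$ denotes constants independent of $t$, while $O(\cdot)$ in $\hbar$ is at fixed $t$. We call a quantity \emph{small} if it is
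\be
\label{small}
O\left(e^{-(\frac59v^2-Cv)/|\hbar|}\right).
\ee

Let $f_j$ be the coefficient of $x^j$ in $F^p$. For $0<\re\hbar\le1$, section \ref{sec:bound} gives $|(q^{3j}-1)f_j|\le e^{Cj+j^2\re\hbar/2}/\re\hbar$. We exponentiate, using $\sum j_l^2\le(\sum j_l)^2$ and $|E|\le e^{C/\re\hbar}$, to obtain
\be
\label{Ybound}
|Y_j(k)|\le(1+|k|)^2\exp\left(Cj+\tfrac12j^2\re\hbar+C/\re\hbar\right).
\ee
So $H_d$ and $W_d$ are at most $e^{Cd}$ on $|q|=e^{-1/d}$. By (\ref{large}) and the maximum principle,
\be
\label{rem}
|H_d-W_d|\le\exp\left(Cd+\tfrac49d^2\re\hbar\right)\qquad\text{for }\re\hbar\ge1/d\;.
\ee

Let $\theta=\arg\hbar$, $D=\lfloor v/|\hbar|\rfloor$ and $J=\lfloor D/8\rfloor$. Let $m$ be the least integer with $\im T_m>v\sin\theta$. In the sector $|\theta|\le\pi/3$ define
\be
\label{Psi}
\Psi(\hbar)=\sum_{d\le D}H_dx^d-\sum_{j\le J}x^j\int_{\re k=D-j+\frac12}dk\;\frac{e^{-kT_m}\,q^{-k(k-3)/2}\,Y_j(k)}{1-e^{-2\pi ik}}\;,
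\ee
with the lines oriented upwards. The integrals resum the degrees $d>D$. In the opposite sector set $\Psi(\hbar)=\Psi(-\hbar)$. Elsewhere keep only the first sum.

On the line $k=k_0+is$ we have
\[
\left|\frac{e^{\hbar k^2/2-kT_m}}{1-e^{-2\pi ik}}\right|=e^{\frac12(k_0^2-s^2)\re\hbar-k_0v}\;\frac{e^{s(\im T_m-k_0\im\hbar)}}{1+e^{2\pi s}}\;.
\]
By the choice of $m$, the last fraction is at most $e^{(j+2)|s\im\hbar|}$. We integrate over $s$, using (\ref{Ybound}) and $\tan^2\theta\le3$. The $j$-th integral term in (\ref{Psi}) is then
\be
\label{tail}
O\Big(\exp\big(-vD+CD+\tfrac12\big[(D-j)^2+4j^2\big]\re\hbar\big)\Big)\;.
\ee
For large $v$ this vanishes exponentially as $\hbar\to0$. Hence $\oint\Psi\,\hbar^{-l-1}d\hbar/2\pi i$, on a shrinking circle, tends to the coefficient of $\hbar^l$ in $H$. By Cauchy's theorem this coefficient is the integral on a fixed circle plus the integrals of the jumps of $\Psi$.

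There are three kinds of jump. The first is on the circles where $D$ changes. Outside the two sectors it is $H_Dx^D$, which is small because $|\re\hbar|\le|\hbar|/2$. Inside them, moving the lines picks up the residues at $k=D-j$, and the jump is $(H_D-W_D)x^D$. This is small by (\ref{rem}). When $8$ divides $D$ there is also a new term with $j=D/8$, which is small by (\ref{tail}).

The second kind is on the edges of the sectors. These jumps are small by (\ref{tail}), since $\re\hbar=|\hbar|/2$ there. Small jumps contribute $O(l!\,R'^{-l})$ to the coefficient of $\hbar^l$, for any $R'<\frac59v^2-Cv$. For large $v$ their Borel transform is therefore holomorphic in $|\zeta|<R$, as is that of the fixed circle.

The third kind is on the rays $\ell_m$ where $v\sin\theta=\im T_m$, and on their opposites. Crossing $\ell_m$ anticlockwise sends $m$ to $m+1$. The denominator in (\ref{Psi}) cancels in the difference, which leaves the Gaussian integral
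\be
\label{Jm}
\mathcal J_m=\sum_{j\le J}x^j\int_{-i\infty}^{i\infty}dk\;e^{\frac12\hbar k^2-k(T_m+\frac32\hbar)}\,Y_j(k)\;.
\ee
Up to a function holomorphic in the disc, we have shown that
\be
\label{CH}
\widehat H(\zeta)=\sum_m\frac1{2\pi i}\int_{\ell_m}\frac{d\hbar}{\hbar}\,\mathcal J_m(\hbar)\left(e^{\zeta/\hbar}+e^{-\zeta/\hbar}\right),
\ee
where each ray runs from the origin to the fixed circle.

We first evaluate (\ref{Jm}) as a formal series, without the cutoff $J$. The Gaussian integral equals $i\sqrt{2\pi/\hbar}\,e^{-(T_m+3\hbar/2)^2/2\hbar}$. It replaces $\frac12(k+1)(k+2)$ by
\[
\frac{(T_m+3\hbar)^2}{2\hbar^2}-\frac1{2\hbar}-\frac18\;.
\]
Modularity of the Dedekind function gives
\[
E=e^{-\hbar/8}\left(\frac{\hbar}{2\pi}\right)^{3/2}\sum_n\chi_n\,e^{-4\pi^2(n-\frac18)/\hbar}\;.
\]
We also have $-q\partial_q=\partial_\hbar$ and $x\partial_x=-\partial_T$. The $n$-th term of (\ref{Jm}) is thus $i\chi_n\hbar/2\pi$ times
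\begin{multline}
\label{explicit}
\left[\frac1\hbar+\frac{(T_m+3\hbar)^2}{2\hbar^2}+\frac{4\pi^2(n-\frac18)}{\hbar^2}-\frac14-3\,\partial_TF^p(T+3\hbar)\right]\\
\times\exp\left[-\frac{T_m^2}{2\hbar}-\frac{4\pi^2(n-\frac18)}{\hbar}-\frac{3T_m}2-\frac{5\hbar}4+F^p(T+3\hbar)-F^p(T)\right].
\end{multline}
Comparing with (\ref{calF}) and (\ref{Phi}), and using $\lambda^2=-\hbar^2$, we find $\mathcal J_m=i\sum_n\chi_n\Phi_{m,n}$ as formal series.

It remains to justify this with the cutoff in place. Put $\rho=v^2/9$. We say that a function on the sector \emph{represents} a formal Laurent series $f$ if two conditions hold. First, $\widehat f$ is holomorphic near $[0,\rho]$. Second, the function equals the polar part of $f$ plus $\hbar^{-1}\int_0^\rho e^{-s/\hbar}\widehat f(s)\,ds$, with an error that is a power of $|\hbar|$ times $e^{-\rho\re(1/\hbar)}$. By the convolution theorem, this property is preserved by products and by multiplication with $\hbar^{\pm1}$. It is also preserved by exponentiating a series with no polar part.

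Both $f_j$ and $q^{3j}f_j$ are sums of two pieces. One is a Laurent polynomial of norm at most $e^{Cj}$ and degree at most $j^2/2+3j$. The other is a combination of $(1-q^k)^{-1}$ and $(1-q^k)^{-2}$ for $k|j$, with coefficients at most $e^{Cj}$. By partial fractions, as in (\ref{ghat}), the second piece has an entire Borel transform that grows polynomially along the real axis. So for $|\im\zeta|\le1$, the Borel transforms of $f_j$ and $q^{3j}f_j$ are at most $e^{Cj+(j+4)\sqrt{2|\zeta|}}$. We can therefore apply (\ref{trunc}) with $\sigma=2$.

The cutoff in (\ref{trunc}) lies between $J$ and $D$. The terms between $J$ and that cutoff are
\be
\label{Jerr}
O\left(e^{-(\frac{15}{128}v^2-Cv)/|\hbar|}\right),
\ee
and $\frac{15}{128}>\frac19$. Hence $\sum_{j\le J}f_jx^j$ and $\sum_{j\le J}q^{3j}f_jx^j$ represent $F^p(T)$ and $F^p(T+3\hbar)$. The same holds for their $T$ derivatives.

Inserting these truncated sums in (\ref{explicit}) differs from (\ref{Jm}) only by monomials in $x$ of degree $j>J$, built from factors of degree at most $J$. For these, (\ref{Ybound}) holds with $j^2$ replaced by $jJ$. They sum to (\ref{Jerr}) relative to $e^{-A_{m,n}/\hbar}$. So the $n$-th term of $\mathcal J_m$, multiplied by $e^{A_{m,n}/\hbar}$, represents $i\chi_n(c_{m,n}/\hbar+\varphi_{m,n})$.

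On $\ell_m$ we have $T_m=v(1+i\sin\theta)$. Therefore
\[
\re\frac{T_m^2}{2\hbar}=\frac{v^2}{2|\hbar|}\big(\cos^3\theta+2\sin^2\theta\big)\ge\frac{v^2}{2|\hbar|}\;,\qquad \rho\re\frac1\hbar\ge\frac{v^2}{18|\hbar|}\;.
\]
Since $\frac12+\frac1{18}=\frac59$, all the errors are small in the sense of (\ref{small}). So is the sum of the terms with $n>v^2$.

We insert the remaining Laplace integrals in (\ref{CH}), and use that $\int_{\ell_m}e^{-z/\hbar}\,d\hbar/\hbar^2$ is $1/z$ plus an entire function. This produces the bracket in (\ref{res2}). For large $v$, every $(m,n)$ with $|A_{m,n}|<R$ has its ray inside the sector. The other pairs that occur have $\re A_{m,n}>0$ and $|A_{m,n}|\ge R$, so their brackets are holomorphic in the disc. This proves Result 2.

We can now compare with earlier work. The amplitude (\ref{Phi}) has exactly the form found by Gu and Mari\~no from trans-series solutions of the holomorphic anomaly equation \cite{GM}, and the Stokes constants $\chi_n$ are those predicted in \cite{AMP}. Here the location, amplitude and Stokes constant are all derived from the Gromov-Witten series. Factorial upper bounds on the genus expansion are known for topological recursion \cite{BEG}. Result 2 gives exact asymptotics. For real $T>v_0$, with $v_0$ large, the nearest singularities are $\pm A$ with $A=A_{0,0}$. The coefficient of $\lambda^{2g-2}$ in $H$ is then
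\be
\frac{(-1)^{g-1}}{2\pi^2}\,e^{-3A'/2}\,\frac{(2g-2)!}{A^{2g-2}}\,\big(1+O(1/g)\big)\;.
\ee

Every individual term of $H$ is entire in $\lambda$, so these singularities are created by the sum over degrees. They are invisible in the class-by-class analyses of \cite{HP,Alim}, where only $\alpha_0^\beta$ produces Stokes jumps.

In particular, \cite{HP} found that for imaginary $\lambda$ the free energy reduces to (\ref{GV}). For local $\mathbb P^2$ this cannot hold after summation. Equations (\ref{Ybound}) and (\ref{rem}) give $H_d\simeq\frac12d^2E\,q^{-d(d-3)/2}$ at fixed $|q|<1$, so the sum over degrees diverges for every $t$. For real $T$, the imaginary $\lambda$ axis is instead a Stokes line of the D4-D0 states.

\section{The polynomial terms}
\label{sec:poly}

The polynomial terms of the free energy are absent from (\ref{HP}). In \cite{HP} they are associated with the pole at $u=0$, from which they can be computed for the resolved conifold but not in general. We did not include them in $F^p$ either. Nevertheless, the jump (\ref{explicit}) takes the form (\ref{Phi}) only after they are added. The jump determines $\mathcal F_{m,n}(T+3\hbar)-\mathcal F_{m,n}(T)$, and hence the polynomial in (\ref{calF}) up to a constant. Its terms
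\be
\frac{T^3}{18\lambda^2}+\frac{T}{12}
\ee
are the standard classical terms of local $\mathbb P^2$ at genus zero and one \cite{BFGW}, written in the variable $T$. For this geometry, then, the M2 degeneracies at large degree determine both the single D4 brane sector and these classical terms.

\end{document}
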